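\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}

\title{Discrete probability laws without indecomposable components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a composition of finitely many Poisson laws on $\R^d$, with arbitrary jumps, to have no indecomposable components, i.e. to belong to Linnik's class $I_0$. The condition is arithmetic and does not involve the intensities. It extends the criterion found by L\'evy in 1937 for positive commensurable jumps. We also determine all sets that occur as Poisson spectra of discrete laws from $I_0$. The proofs use L\'evy--Khinchine type representations with signed weights, lifted to an integer lattice.
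\end{abstract}

\section{Introduction}

The subject of this paper is the problem of describing the class $I_0$, in the case of discrete probability laws.

Let $F$ be a probability law on $\R^d$. A law $F_1$ is a \textit{component} of $F$ if $F=F_1*F_2$ for some law $F_2$. A nondegenerate law is \textit{indecomposable} if each of its factorizations has a degenerate factor. By Khinchine's theorems, $F$ has no indecomposable components exactly when all its components are infinitely divisible. Such laws form the class $I_0$, and we take the second property as the definition. The description of $I_0$ is a central unsolved problem in the arithmetic of probability laws (see \cite{LinOstr}, \cite{Cuppens2}, and the survey \cite{Ostr}).

For laws on the line with a Gaussian component, the possible L\'evy spectra were found by Linnik. The L\'evy measure must be atomic and, for any two atoms of the same sign, one must be an integer multiple of the other. This condition is sufficient if the spectrum is bounded or if the weights decrease fast enough (see \cite{LinOstr}).

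Without a Gaussian component the picture is different. A discrete law is infinitely divisible if and only if its characteristic function has the form
\begin{equation}\label{eq_f}
 f(t)=\exp\biggl\{i(t,\gamma)+\sum_{u\in A}\lambda_u\bigl(e^{i(t,u)}-1\bigr)\biggr\},\quad t\in\R^d,
\end{equation}
where $\gamma\in\R^d$, the set $A\subset\R^d\setminus\{0\}$ is at most countable, $\lambda_u>0$, and $\sum_{u\in A}\lambda_u<\infty$ (see \cite{Sato}, Section 27). We call $A$ the \textit{Poisson spectrum} of the law. Finite spectra correspond to compositions of finitely many Poisson laws. Their arithmetic was first studied by Raikov \cite{Raikov} and L\'evy \cite{Levy}. In our notation L\'evy's result reads as follows.

\begin{Theorem}\label{th_Levy}
Let $A$ be a finite set of positive integers. The law \eqref{eq_f} does not belong to $I_0$ if and only if there is a positive integer $v<\max A$ that is a sum of elements of $A$ smaller than $v$ and is divisible by the greatest common divisor of the elements of $A$ larger than $v$.
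\end{Theorem}

Fryntov \cite{Fryntov} obtained a criterion for countable sets of positive rational numbers, under a decay condition on the weights. For incommensurable points there are sufficient conditions due to Raikov, Ostrovskii, and Cuppens. For example, it is enough that $A$ be linearly independent over $\Z$, or that $A\subset[a,2a]$ with $a>0$ (see \cite{Raikov}, \cite{Cuppens1}, \cite{Cuppens2}, \cite{LinOstr}). We know of no earlier criterion covering all finite spectra, even on the line.

Our starting point is the work of Alexeev and Khartov \cite{AlexKhart}, which builds on \cite{LindPanSato} and \cite{BergLind}. They showed that a discrete law on $\R$ whose characteristic function is separated from zero has a representation of type \eqref{eq_f} with real weights of either sign. This applies to every component of a discrete infinitely divisible law, so membership in $I_0$ is a question about where negative weights can stand. The idea of their proof is to choose a $\Z$-basis in the module generated by the atoms and to take the logarithm after lifting the law to $\Z^n$. We use the same lifting. It allows us to tilt a law by additive functions that are discontinuous on $\R^d$, and these tilts detect all obstructions to a negative weight.

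In this way we settle the problem for all laws \eqref{eq_f} with finite spectrum, in every dimension (Theorem \ref{th_Finite}). Together with Linnik's theorem, this describes all laws from $I_0$ on the line whose L\'evy measure has finite support. We also prove an analogue of Linnik's theorem for discrete laws: we find exactly which sets are Poisson spectra of discrete laws from $I_0$ (Theorem \ref{th_Count}). We do not describe the whole class $I_0$. In particular, infinite spectra with slowly decreasing weights and multivariate laws with a Gaussian component are not covered by our criteria.

\section{Representation theorem}

We write $\N_0$ for the set of nonnegative integers and $\delta_x$ for the unit mass at $x$. For a finite signed measure $\sigma$ on an abelian group, $\|\sigma\|$ is its total variation, $\sigma(w)$ is its mass at $w$, and $\Exp\,\sigma=\sum_{j\geqslant0}\sigma^{*j}/j!$. We use Dickson's lemma: every subset of $\N_0^k$ has finitely many minimal elements in the coordinatewise order.

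For $Y\subset\R^d$ let $\la Y\ra$ be the additive group generated by $Y$, with $\la\varnothing\ra=\{0\}$. If $Y$ is finite, a choice of basis identifies $\la Y\ra$ with $\Z^n$. A \textit{height} is an additive function $y:\la Y\ra\to\R$. In coordinates, $y(w)=y\cdot w$ with an arbitrary vector $y\in\R^n$. Every height extends to any larger group, so the ambient group does not matter in what follows.

Let $B\subset\R^d\setminus\{0\}$ be finite. For a height $y$ we put
\[
 H_y=\la\{u\in B:\ y(u)>0\}\ra,
\]
\[
 \kappa_y(w)=\inf\biggl\{\sum_{j=1}^k|y(u_j)|:\ k\in\N_0,\ u_j\in B,\ y(u_j)\leqslant0,\ w-\sum_{j=1}^ku_j\in H_y\biggr\}.
\]
Repetitions among the $u_j$ are allowed, and $\inf\varnothing=\infty$. The function $\kappa_y$ is subadditive and constant on the cosets of $H_y$. A finite infimum is attained, by Dickson's lemma.

We say that a point $v\ne0$ is \textit{subordinate} to $B$ if for every height $y$ on $\la B\cup\{v\}\ra$ the following holds:
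\begin{itemize}
 \item[$(i)$] if $y(v)>0$, then $v\in\la\{u\in B:\ y(u)\geqslant y(v)\}\ra$;
 \item[$(ii)$] if $y(v)\leqslant0$, then $\kappa_y(v)\leqslant|y(v)|$.
\end{itemize}
To see the meaning of this, tilt a law with spectrum $B$ by $e^{sy(\cdot)}$ with large $s$. Jumps of positive height become frequent and jumps of negative height become rare. In case $(i)$ a jump $v$ can be imitated by adding and removing jumps that are at least as frequent. In case $(ii)$ it can be imitated, modulo frequent jumps, by a combination that is at least as probable.

A point $v$ subordinate to $B$ has three simple properties.
\begin{itemize}
 \item[$(a)$] It is subordinate to every finite set $B'\supset B$ with $0\notin B'$.
 \item[$(b)$] It is a sum of elements of $B$. This is $(ii)$ for $y=0$.
 \item[$(c)$] For \textit{every} height $y$ we have $v\in\la\{u\in B:\ y(u)\geqslant y(v)\}\ra$. Indeed, in case $(ii)$ all the $u_j$ and all generators of $H_y$ have height at least $y(v)$. In particular, this set of $u$ is never empty, so in the coordinates of $\Z^n$ the point $v$ lies in the convex hull of $B$.
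\end{itemize}

For example, let $B\subset\Z$ and let $v\notin B$ be a positive integer. Put $\gcd\varnothing=0$. Positive heights give the condition that $\gcd\{u\in B:u>v\}$ divides $v$. Negative heights give the condition that $v$ is congruent modulo $\gcd\{u\in B:u<0\}$ to a number, not exceeding $v$, which is a (possibly empty) sum of positive elements of $B$. The condition for $y=0$ follows from these two. Thus $2$ is subordinate to $\{1,3,4\}$, and $1$ is subordinate to $\{-1,2,3\}$. The point $3$ is not subordinate to $\{-5,2,4,5\}$, although it has properties $(b)$ and $(c)$.

\begin{Theorem}\label{th_Repr}
Let $F$ be a law \eqref{eq_f} with finite spectrum $A$. The characteristic function of any component of $F$ has the form
\begin{equation}\label{eq_f1}
 f_1(t)=\exp\biggl\{i(t,\gamma_1)+\sum_{v\in V}g_v\bigl(e^{i(t,v)}-1\bigr)\biggr\},\quad t\in\R^d,
\end{equation}
where $V\subset\la A\ra\setminus\{0\}$ is finite, $g_v\in\R\setminus\{0\}$, and every $v\in V$ is subordinate to $A$.
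\end{Theorem}

We make two comments before proving this. A representation of this type with absolutely summable weights is unique. Indeed, $\gamma_1$ is determined by the linear growth of the continuous logarithm of $f_1$, and the weights are Fourier--Bohr coefficients of the remainder. So the law \eqref{eq_f1} is infinitely divisible if and only if all $g_v$ are positive.

Next, let \eqref{eq_f1} be the characteristic function of any probability law, with finite $V$. Its convolution with the law that has weights $|g_v|$ at the points where $g_v<0$ is a law \eqref{eq_f} with spectrum $\{u\in V:g_u>0\}$. Theorem \ref{th_Repr} and uniqueness give the following.

\begin{Remark}\label{rem_neg}
If \eqref{eq_f1} is a characteristic function and $V$ is finite, then every $v$ with $g_v<0$ is subordinate to $\{u\in V: g_u>0\}$.
\end{Remark}

\noindent
\textbf{Proof of Theorem \ref{th_Repr}.} The case $A=\varnothing$ is trivial, so let $A\ne\varnothing$, $\gamma=0$, and $F=F_1*F_2$. Here $H_y$ and $\kappa_y$ refer to the set $A$. There are four steps.

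1. We first lift the factorization. Put $\Gamma=\la A\ra$. Since $1=F(\Gamma)=\int F_1(\Gamma-x)\,F_2(dx)$, the law $F_1$ is concentrated on one coset of $\Gamma$. After opposite shifts of $F_1$ and $F_2$, both are concentrated on $\Gamma$. Identify $\Gamma$ with $\Z^n$ and set
\[
 P(z)=\sum_{u\in A}\lambda_uz^u,\qquad \varphi_j(z)=\sum_{w\in\Z^n}F_j(w)z^w,\quad j=1,2.
\]
For $z$ with positive coordinates, Tonelli's theorem gives $\varphi_1(z)\varphi_2(z)=\exp\{P(z)-P(\mathbf 1)\}$, where $\mathbf 1=(1,\ldots,1)$. Hence both series converge absolutely on $(\CC\setminus\{0\})^n$, the identity holds there, and $\varphi_1,\varphi_2$ have no zeros.

A zero-free holomorphic function on this domain is a monomial times the exponential of a holomorphic function. After one more pair of opposite shifts we therefore have
\[
 \varphi_1(z)=\exp\{g(z)-g(\mathbf 1)\},\qquad g(z)=\sum_{v\in\Z^n\setminus\{0\}}g_vz^v,
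\]
and the same formula for $\varphi_2$ with $P-g$ in place of $g$. The $g_v$ are real, because $\varphi_1$ is positive at points with positive coordinates. The inequalities $|\varphi_j(e^{y+i\theta})|\leqslant\varphi_j(e^y)$, $j=1,2$, yield
\begin{equation}\label{eq_ridge}
 0\leqslant\sum_{v}g_ve^{y\cdot v}\bigl(1-\cos(\theta\cdot v)\bigr)\leqslant\sum_{u\in A}\lambda_ue^{y\cdot u}\bigl(1-\cos(\theta\cdot u)\bigr),\quad y,\theta\in\R^n.
\end{equation}
A Fourier coefficient of a nonnegative function does not exceed its mean in modulus. Consequently
\[
 |g_ve^{y\cdot v}+g_{-v}e^{-y\cdot v}|\leqslant2\sum_{u\in A}\lambda_ue^{y\cdot u},\quad v\ne0.
\]
Taking $y=sv$ and $s\to\infty$, we get $g_v=0$ whenever $|v|>\max_{u\in A}|u|$, where $|\cdot|$ is the Euclidean norm in $\R^n$. So $V=\{v:g_v\ne0\}$ is finite, and \eqref{eq_f1} holds.

2. Call a height \textit{generic} if its values on $V\cup A$ are nonzero and pairwise distinct. Generic heights are dense in $\R^n$. We check $(i)$ for generic $y$.

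Let $v\in V$, put $H=\la\{u\in A:y(u)\geqslant y(v)\}\ra$, and suppose that $v\notin H$. Let $v^*$ be the highest point of $V\setminus H$. Characters of $\Z^n/H$ separate points, so there is $\theta$ with $\theta\cdot h\in2\pi\Z$ for all $h\in H$ and $\theta\cdot v^*\notin2\pi\Z$. Apply \eqref{eq_ridge} with $sy$ in place of $y$, and let $s\to\infty$. The middle term is asymptotic to a nonzero multiple of $e^{sy(v^*)}$. The right-hand side involves only points of $A\setminus H$, whose heights are less than $y(v)\leqslant y(v^*)$. This is a contradiction, so $(i)$ holds. In particular, all points of $V\cup A$ of positive height belong to $H_y$.

3. We check $(ii)$ for generic $y$. Let $\pi$ be the projection of $\Z^n$ onto $G=\Z^n/H_y$. Multiply $F$, $F_1$, $F_2$ by $e^{sy(\cdot)}$, normalize, and project to $G$. We obtain probability laws with $F^s=F_1^s*F_2^s$. Moreover,
\[
 F^s=\Exp\bigl(\nu_s-\nu_s(G)\delta_0\bigr),\qquad F_1^s=\Exp\bigl(\sigma_s-\sigma_s(G)\delta_0\bigr),
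\]
where
\[
 \nu_s=\sum_{u\in A\setminus H_y}\lambda_ue^{sy(u)}\delta_{\pi u},\qquad
 \sigma_s=\sum_{v\in V\setminus H_y}g_ve^{sy(v)}\delta_{\pi v}.
\]
For $F_2^s$ the same formula holds with $\nu_s-\sigma_s$. By step 2 all heights in these sums are negative. So $\|\nu_s\|\to0$ and $\|\sigma_s\|\to0$, and $F_1^s$, $F_2^s$ tend to $\delta_0$ in variation as $s\to\infty$.

Write $F_1^s=a(\delta_0+\rho)$ with $a=F_1^s(0)$, $\rho\geqslant0$, and $\rho(0)=0$. For $w\ne0$ we have
\[
 a\,\rho(w)F_2^s(0)\leqslant F^s(w)\leqslant\sum_{j\geqslant1}\nu_s^{*j}(w).
\]
Hence $\rho\leqslant2\sum_{j\geqslant1}\nu_s^{*j}$ for large $s$. The map $\Exp$ is injective near zero in $\ell^1(G)$, so for large $s$
\[
 \sigma_s-\sigma_s(G)\delta_0=(\ln a)\,\delta_0+\sum_{k\geqslant1}\frac{(-1)^{k-1}}{k}\,\rho^{*k}.
\]
Using the formal identity $\sum_{k\geqslant1}\bigl(2x/(1-x)\bigr)^k=\sum_{j\geqslant1}2\cdot3^{j-1}x^j$, we obtain
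\[
 |\sigma_s(w)|\leqslant\sum_{j\geqslant1}3^j\nu_s^{*j}(w),\quad w\ne0.
\]

Now let $v\in V$ and $y(v)<0$. If $v\in H_y$, then $\kappa_y(v)=0$ and we are done. Let $v\notin H_y$, and fix $s_0$ with $3\|\nu_{s_0}\|\leqslant1/2$. Every sequence $u_1,\ldots,u_j$ that contributes to $\nu_s^{*j}(\pi v)$ has $\sum_i|y(u_i)|\geqslant\kappa_y(v)$. Therefore, for large $s$,
\[
 |\sigma_s(\pi v)|\leqslant e^{-(s-s_0)\kappa_y(v)}\sum_{j\geqslant1}3^j\|\nu_{s_0}\|^j\leqslant e^{-(s-s_0)\kappa_y(v)},
\]
where the right-hand side is zero if $\kappa_y(v)=\infty$. On the other hand, $\sigma_s(\pi v)\sim g_{v^*}e^{sy(v^*)}$, where $v^*$ is the highest point of $V\cap(v+H_y)$. Thus $\kappa_y(v)\leqslant-y(v^*)\leqslant|y(v)|$.

4. Finally, let $y$ be arbitrary and $v\in V$. If $y(v)>0$, take a generic $y'$ close to $y$. Then $y'(v)>0$, and $y'(u)\geqslant y'(v)$ implies $y(u)\geqslant y(v)$ for $u\in A$. So $(i)$ follows from step 2.

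Let $y(v)\leqslant0$. Put $A_0=\{u\in A:y(u)=0\}$, and let $M$ be the semigroup generated by $H_y$ and $A_0$. Then $\kappa_y=0$ on $M$. Set $U=\{u\in A_0:-u\in M\}$.

If $u\in A_0\setminus U$, then $-u$ does not belong to the real cone generated by $M$. Otherwise, since this cone is rational, we would have $-ku\in M$ for some integer $k\geqslant1$, and then $-u=-ku+(k-1)u\in M$. So some linear functional is nonpositive on $M$ and negative at $u$. Adding these functionals, we get $y_1$ that is negative on $A_0\setminus U$. Perturbing $y+\eta y_1$ with small $\eta>0$, we find generic heights $y'\to y$ that are negative on $A_0\setminus U$.

For $y'$ close to $y$ we have $H_{y'}\subset\la H_y\cup U\ra\subset M$, and $y'(u)<0$ implies $y(u)\leqslant0$ for $u\in A$. Also $|y(u)|\leqslant(1+o(1))|y'(u)|$ for all $u\in A$. If $y'(v)>0$ for such a height $y'$, then $v\in H_{y'}\subset M$ by step 2, and $\kappa_y(v)=0$. Otherwise step 3 gives
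\[
 v=h+\sum_ju_j,\qquad h\in M,\quad u_j\in A,\quad y'(u_j)<0,\quad \sum_j|y'(u_j)|\leqslant|y'(v)|.
\]
Then $\kappa_y(v)\leqslant\sum_j|y(u_j)|\leqslant(1+o(1))|y'(v)|$. Letting $y'\to y$, we obtain $(ii)$.\quad$\Box$

\section{Positivity and characterization theorems}

In this section we show that subordination is the only restriction on the position of a negative weight, and we apply this to the class $I_0$.

\begin{Theorem}\label{th_Pos}
Let $v\notin B$ be subordinate to a finite set $B$, and let $\lambda_u>0$, $u\in B$. Then for all sufficiently small $\e>0$
\[
 \Exp\biggl(\sum_{u\in B}\lambda_u\delta_u-\e\delta_v\biggr)\geqslant0.
\]
\end{Theorem}

Convolving such measures and using Remark \ref{rem_neg}, we obtain all possible sign patterns of finitely many weights.

\begin{Remark}
Let $B$ and $B^-$ be disjoint finite subsets of $\R^d\setminus\{0\}$. There is a characteristic function \eqref{eq_f1} with $V=B\cup B^-$, whose weights are positive on $B$ and negative on $B^-$, if and only if every point of $B^-$ is subordinate to $B$.
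\end{Remark}

Call an at most countable set $A\subset\R^d\setminus\{0\}$ \textit{admissible} if no point $v\ne0$ is subordinate to a finite subset of $A\setminus\{v\}$. Subsets of an admissible set are admissible. By property $(a)$, for finite $A$ it is enough to test the set $A\setminus\{v\}$ itself. The main result is the following criterion.

\begin{Theorem}\label{th_Finite}
A law \eqref{eq_f} with finite spectrum $A$ belongs to $I_0$ if and only if $A$ is admissible.
\end{Theorem}

Once the coordinates of $A$ in a basis of $\la A\ra$ are known, the criterion can be checked in finitely many steps. By $(b)$ and $(c)$, only lattice points $v$ of the convex hull of $A$ have to be examined. Condition $(i)$ depends only on the signs of finitely many linear forms in $y$. When the signs of $y$ on $A$ are fixed, condition $(ii)$ is a finite disjunction of linear inequalities, indexed by the minimal solutions of a linear Diophantine system.

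For positive integers, the example in Section 2 turns Theorem \ref{th_Finite} into Theorem \ref{th_Levy}. Linearly independent sets and subsets of $[a,2a]$ are admissible by $(b)$ and $(c)$.

Here is an example of rank two. Let $\alpha$ be irrational, and identify $k_1+k_2\alpha$ with $(k_1,k_2)$. The set
\[
 A=\{1,\ \alpha,\ 2+\alpha,\ 1+2\alpha\}
\]
consists of the vertices of a square whose only other lattice point is $v=(1,1)$. For the height $k_1+k_2$ condition $(i)$ fails, because $v\notin\la\{(2,1),(1,2)\}\ra$. So all laws with spectrum $A$ belong to $I_0$.

However, no law with spectrum $A\cup\{2+2\alpha\}$ belongs to $I_0$, because $v$ is subordinate to this set. To check this, write $y=(y_1,y_2)$ and assume by symmetry that $y_1\geqslant y_2$. The required condition follows from $v=(1,0)+(0,1)$ if $y_1\leqslant0$, from $v=(2,1)-(1,0)$ if $y_1>0>y_2$, and from $v=(2,1)+(1,2)-(2,2)$ if $y_1>0$ and $y_2\geqslant0$.

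We now pass to infinite spectra.

\begin{Theorem}\label{th_Count}
Let $A=\{u_1,u_2,\ldots\}\subset\R^d\setminus\{0\}$ be an infinite countable set.
\begin{itemize}
 \item[$1)$] If $A$ is not admissible, then no infinitely divisible law whose L\'evy measure has an atom at every point of $A$ belongs to $I_0$.
 \item[$2)$] If $A$ is admissible, then there are numbers $\eta_k>0$, depending only on the sequence $(u_j)$, such that the law \eqref{eq_f} belongs to $I_0$ whenever $\sum_{j>k}\lambda_{u_j}\leqslant\eta_k$ for infinitely many $k$.
\end{itemize}
In particular, $A$ is the Poisson spectrum of a discrete law from $I_0$ if and only if it is admissible.
\end{Theorem}

The numbers $\eta_k$ come from a compactness argument and are not explicit. For positive rational spectra, the explicit decay condition of \cite{Fryntov} gives information that Theorem \ref{th_Count} does not.

The proofs follow in the order of the statements.\\

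\noindent
\textbf{Proof of Theorem \ref{th_Pos}.} By $(b)$ we have $v\in\la B\ra$, and we identify $\la B\ra$ with $\Z^n$. Denote the measure in the theorem by $E_\e$. Again by $(b)$, it vanishes outside the set of sums of elements of $B$. Suppose that the theorem is false. Then there are $\e_l\to0$ and points $w_l$ such that
\begin{equation}\label{eq_neg}
 E_{\e_l}(w_l)<0,\qquad w_l=\sum_{u\in B}n_{l,u}u,\quad n_{l,u}\in\N_0.
\end{equation}
We pass to subsequences without changing notation and take $l$ large. Positive constants $C$ and $c$ do not depend on $l$.

1. We choose a tilt for which $w_l$ is a typical point. The set $B$ has finitely many subsets. So by $(c)$ there is $K$ such that for every $y\in\R^n$
\begin{equation}\label{eq_v}
 v=\sum_{u\in B:\ y\cdot u\geqslant y\cdot v}k_uu\quad\text{with some}\quad k_u\in\Z,\quad\sum_u|k_u|\leqslant K.
\end{equation}
In particular, $e^{y\cdot v}\leqslant\max_{u\in B}e^{y\cdot u}$. Put $b=\sum_{u\in B}u$ and
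\[
 \Phi_l(y)=\sum_{u\in B}\lambda_ue^{y\cdot u}-\e_le^{y\cdot v}-y\cdot(w_l+b).
\]
Then
\[
 \Phi_l(y)\geqslant\sum_{u\in B}\Bigl(\tfrac12\lambda_ue^{y\cdot u}-(n_{l,u}+1)\,y\cdot u\Bigr).
\]
Since $B$ spans $\R^n$, the right-hand side tends to $+\infty$ as $|y|\to\infty$. Let $y_l$ be a minimum point of $\Phi_l$. Set $p_u=\lambda_ue^{y_l\cdot u}$ and $q=\e_le^{y_l\cdot v}$, omitting the index $l$. The equation $\nabla\Phi_l(y_l)=0$ reads
\begin{equation}\label{eq_saddle}
 \sum_{u\in B}p_uu-qv=w_l+b.
\end{equation}

We may assume that, for each $u\in B\cup\{v\}$, the sequence $y_l\cdot u$ tends to $+\infty$, tends to $-\infty$, or is bounded. Put
\[
 B_+=\{u\in B:\ y_l\cdot u\to+\infty\},\qquad B'=B\setminus B_+,\qquad H=\la B_+\ra.
\]
If $y_l\cdot v\to+\infty$, set $q_+=q$ and $q'=0$. In this case \eqref{eq_v} with $y=y_l$ involves only points of $B_+$, so $v\in H$. Otherwise set $q_+=0$ and $q'=q$. Define
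\[
 Q_l=\Exp\biggl(\sum_{u\in B_+}p_u(\delta_u-\delta_0)-q_+(\delta_v-\delta_0)\biggr),\qquad
 R_l=\Exp\biggl(\sum_{u\in B'}p_u\delta_u-q'\delta_v\biggr).
\]
Multiplication by $e^{y_l\cdot w}$ respects convolution, so $E_{\e_l}(w_l)$ is a positive multiple of $(Q_l*R_l)(w_l)$.

The signed measure $Q_l$ is concentrated on $H$. The vector $a_l=\sum_{u\in B_+}p_uu-q_+v$ lies in the real span of $H$, and $w_l-a_l$ is bounded by \eqref{eq_saddle}. The group $\Z^n/H$ has finite torsion, so the $w_l$ fall into finitely many cosets of $H$. We may assume that they all lie in one coset.

2. We prove a local limit theorem for $Q_l$. Namely, there are $\beta_l>0$ such that
\begin{equation}\label{eq_LLT}
 \sup_{h\in H}|Q_l(h)|\leqslant C\beta_l,\qquad\text{and}\qquad \frac{Q_l(h_l)}{\beta_l}\to1\ \text{ if }\ h_l\in H,\ \ h_l-a_l=O(1).
\end{equation}
If $H=\{0\}$, take $\beta_l=1$. Otherwise identify $H$ with $\Z^r$ for this step. Then
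\[
 Q_l(h)=\frac1{(2\pi)^r}\int_{[-\pi,\pi]^r}e^{\psi(\theta)-i\theta\cdot h}\,d\theta,\qquad
 \psi(\theta)=\sum_{u\in B_+}p_u(e^{i\theta\cdot u}-1)-q_+(e^{i\theta\cdot v}-1).
\]
Introduce
\[
 D(\theta)=\sum_{u\in B_+}p_u\bigl(1-\cos(\theta\cdot u)\bigr),\qquad S=\sum_{u\in B_+}p_u\,uu^{T},\qquad \beta_l=\frac{1}{\sqrt{(2\pi)^r\det S}}.
\]
If $q_+\ne0$, then $q_+\leqslant\e_lp_u/\lambda_u$ for every $u$ occurring in \eqref{eq_v} with $y=y_l$. Also $|1-e^{i\theta\cdot v}|\leqslant\sum_u|k_u|\,|1-e^{i\theta\cdot u}|$. So in all cases
\begin{equation}\label{eq_small}
 q_+\bigl(1-\cos(\theta\cdot v)\bigr)\leqslant C\e_lD(\theta),\qquad q_+(\theta\cdot v)^2\leqslant C\e_l\,\theta^TS\theta,
\end{equation}
with the terms containing $q_+$ omitted when $q_+=0$. Hence $|e^{\psi}|\leqslant e^{-D/2}$.

Choose linearly independent $u_1,\ldots,u_r\in B_+$ with the largest product $\prod_jp_{u_j}$. By the Cauchy--Binet formula, $\det S\leqslant C\prod_jp_{u_j}$. The map $\theta\mapsto(\theta\cdot u_j)_{j=1}^r$ is a surjective endomorphism of the torus, so it preserves Haar measure. Therefore
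\begin{equation}\label{eq_intD}
 \int_{[-\pi,\pi]^r}e^{-D(\theta)/4}\,d\theta\leqslant\prod_{j=1}^r\int_{-\pi}^{\pi}e^{-p_{u_j}(1-\cos s)/4}\,ds\leqslant C\prod_{j=1}^rp_{u_j}^{-1/2}\leqslant C\beta_l.
\end{equation}
This gives the first assertion of \eqref{eq_LLT}. It also shows that, for any $L>0$, the set $\{D>L\}$ contributes at most $Ce^{-L/4}\beta_l$ to $|Q_l(h)|$.

Consider the set $\{D\leqslant L\}$ in the cube, with $L$ fixed. Since $p_u\to\infty$ for all $u\in B_+$ and $B_+$ generates $\Z^r$, this set shrinks to the origin. Uniformly on it we have $D(\theta)=(1+o(1))\,\theta^TS\theta/2$ and $p_u|\theta\cdot u|^3\to0$ for $u\in B_+$. Together with \eqref{eq_small} and $h_l-a_l=O(1)$, this gives
\[
 \psi(\theta)-i\theta\cdot h_l=-\tfrac12\,\theta^TS\theta+o(1).
\]
After the substitution $\xi=S^{1/2}\theta$, the contribution of $\{D\leqslant L\}$ to $Q_l(h_l)/\beta_l$ tends to the standard Gaussian measure of the ball $\{|\xi|^2\leqslant2L\}$. Letting $L\to\infty$ completes the proof of \eqref{eq_LLT}.

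3. We turn to the remaining jumps. For $m=(m_u)\in\N_0^{B'}$ write
\[
 \bar m=\sum_{u\in B'}m_uu,\qquad|m|=\sum_{u\in B'}m_u,\qquad T_l(m)=\prod_{u\in B'}\frac{p_u^{m_u}}{m_u!}.
\]
Then we have the absolutely convergent expansion
\begin{equation}\label{eq_QR}
 (Q_l*R_l)(w_l)=\sum_{j\geqslant0}\frac{(-q')^j}{j!}\sum_{m:\ \bar m\in w_l-jv+H}T_l(m)\,Q_l(w_l-jv-\bar m).
\end{equation}
Put $x_u=\min\{1,e^{y_l\cdot u}\}$, so that $cx_u\leqslant p_u\leqslant Cx_u$ for $u\in B'$. Define
\[
 W_l(w)=\sup\biggl\{\prod_{u\in B'}x_u^{m_u}:\ \bar m\in w+H\biggr\},\qquad\sup\varnothing=0.
\]
Clearly $W_l(w)W_l(w')\leqslant W_l(w+w')$. For all $w$ and $N\in\N_0$,
\begin{equation}\label{eq_tail}
 \sum_{\bar m\in w+H,\ |m|\geqslant N}T_l(m)\leqslant\tau_NW_l(w),\qquad\text{where}\quad\tau_N=\sum_{|m|\geqslant N}\frac{C^{|m|}}{\prod_um_u!}.
\end{equation}
Here $\tau_0<\infty$ and $\tau_N\to0$ as $N\to\infty$.

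Consider the term $j=0$ in \eqref{eq_QR}. The set $\{m:\bar m\in w_l+H\}$ does not depend on $l$, and it is nonempty by \eqref{eq_neg}. Since $x_u\leqslant1$, the supremum $W_l(w_l)>0$ is attained at one of its finitely many minimal elements. Hence there is $c_1>0$ such that, for all large $N$, the sum of $T_l(m)$ over the elements of this set with $|m|<N$ is at least $c_1W_l(w_l)$.

For fixed $N$ we apply the second part of \eqref{eq_LLT} to these finitely many $m$. To all other $m$ we apply its first part and \eqref{eq_tail}. The term $j=0$ is therefore at least
\[
 \bigl(c_1(1-o(1))-C\tau_N\bigr)\beta_lW_l(w_l).
\]
For a suitable fixed $N$ and all large $l$, it is at least $\tfrac12c_1\beta_lW_l(w_l)$.

If $q'=0$, there are no other terms. Otherwise $y_l\cdot v$ is bounded above, and we claim that
\begin{equation}\label{eq_Wv}
 e^{y_l\cdot v}\leqslant CW_l(v).
\end{equation}
Let $Z$ be the set of those $u\in B\cup\{v\}$ for which $y_l\cdot u$ is bounded. Let $y_l'$ be the orthogonal projection of $y_l$ onto $Z^\perp$. Then $y_l-y_l'$ is bounded. For large $l$ the height $y_l'$ is positive on $B_+$ and nonpositive on $B'\cup\{v\}$. In particular, $H_{y_l'}=H$. By $(ii)$ there is $m\in\N_0^{B'}$ with
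\[
 \bar m\in v+H,\qquad\sum_{u\in B'}m_u\,y_l'\cdot u\geqslant y_l'\cdot v.
\]
Decreasing $m$ preserves the inequality. So we may take $m$ minimal in the fixed set $\{m:\bar m\in v+H\}$, and then $|m|\leqslant C$. Since $\ln x_u\geqslant y_l'\cdot u-C$, we get $\ln W_l(v)\geqslant y_l\cdot v-C$. This is \eqref{eq_Wv}.

Thus $q'\leqslant C\e_lW_l(v)$. By \eqref{eq_LLT} and by \eqref{eq_tail} with $N=0$, the sum of the moduli of the terms $j\geqslant1$ in \eqref{eq_QR} is at most
\[
 C\beta_l\sum_{j\geqslant1}\frac{(C\e_l)^j}{j!}\,W_l(v)^jW_l(w_l-jv)\leqslant C\bigl(e^{C\e_l}-1\bigr)\beta_lW_l(w_l).
\]
This is $o(\beta_lW_l(w_l))$. Hence $(Q_l*R_l)(w_l)>0$ for large $l$, which contradicts \eqref{eq_neg}.\quad$\Box$\\

\noindent
\textbf{Proof of Theorem \ref{th_Finite}.} Let $F$ be the given law. We may assume that $\gamma=0$.

\textit{Sufficiency}. Let $A$ be admissible, and let $F_1$ be a component of $F$ with representation \eqref{eq_f1}. By Theorem \ref{th_Repr}, a point $v\in V\setminus A$ would be subordinate to $A=A\setminus\{v\}$. Hence $V\subset A$. If $g_v<0$ for some $v$, then by Remark \ref{rem_neg} the point $v$ is subordinate to $\{u\in V:g_u>0\}\subset A\setminus\{v\}$. This is also impossible. So all $g_v$ are positive and $F_1$ is infinitely divisible.

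\textit{Necessity}. Suppose that some $v\ne0$ is subordinate to $B=A\setminus\{v\}$. Put $\lambda_v=0$ if $v\notin A$. By Theorem \ref{th_Pos}, for small $\e>0$ the measure
\[
 F_1=\Exp\biggl(\sum_{u\in B}\lambda_u(\delta_u-\delta_0)-\e(\delta_v-\delta_0)\biggr)
\]
is nonnegative. Its total mass is $1$, so it is a probability law, and
\[
 F=F_1*\Exp\bigl((\lambda_v+\e)(\delta_v-\delta_0)\bigr).
\]
Thus $F_1$ is a component of $F$. It has a negative weight at $v$, so it is not infinitely divisible. Hence $F\notin I_0$.\quad$\Box$\\

\noindent
\textbf{Proof of Theorem \ref{th_Count}.} 1) Let $v$ be subordinate to a finite set $B\subset A\setminus\{v\}$. Then $B$ is not admissible. The given law has a component of the form \eqref{eq_f} with spectrum $B$. By Theorem \ref{th_Finite}, the latter has a component that is not infinitely divisible.

2) Let $\Delta(G)$ be the L\'evy--Prokhorov distance from a law $G$ to the set of infinitely divisible laws. This set is weakly closed and invariant under shifts. So $\Delta$ is weakly continuous and shift invariant, and it vanishes only on infinitely divisible laws.

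Fix $k$. We claim that there is $\eta_k>0$ with the following property: if
\[
 \lambda_{u_1},\ldots,\lambda_{u_k}\leqslant k\qquad\text{and}\qquad\sum_{j>k}\lambda_{u_j}\leqslant\eta_k,
\]
then $\Delta(G)\leqslant1/k$ for every component $G$ of the law \eqref{eq_f}.

Suppose not. Then there are laws $F^{(l)}=G_l*G_l'$ of the form \eqref{eq_f} with $\gamma=0$ and $\Delta(G_l)>1/k$, whose first $k$ weights are at most $k$ and whose remaining weights have sum tending to zero. Along a subsequence the first $k$ weights converge. So $F^{(l)}$ converges in variation to a law $F^{(\infty)}$ whose spectrum is contained in $\{u_1,\ldots,u_k\}$. By Theorem \ref{th_Finite}, $F^{(\infty)}\in I_0$.

We use the shift compactness theorem (\cite{Parth}, Chapter III, Theorem 2.2): if $(G_l*G_l')$ is weakly relatively compact, then so are $(G_l*\delta_{x_l})$ and $(G_l'*\delta_{-x_l})$ for suitable $x_l$. Thus a subsequence of $G_l*\delta_{x_l}$ converges weakly to a component of $F^{(\infty)}$, which is infinitely divisible. This contradicts $\Delta(G_l)>1/k$ and proves the claim.

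Now let $\sum_{j>k}\lambda_{u_j}\leqslant\eta_k$ for infinitely many $k$. The weights are bounded, so the claim applies for arbitrarily large $k$. Hence $\Delta(G)=0$ for every component $G$, i.e. the law belongs to $I_0$. Finally, positive weights satisfying this condition exist, for instance $\lambda_{u_j}=2^{-j}\min_{k\leqslant j}\min\{1,\eta_k\}$.\quad$\Box$

\section{Acknowledgments}

The lifting by a $\Z$-basis and the representation with signed weights are taken from \cite{AlexKhart}. Passing to several variables for incommensurable jumps also goes back to \cite{Raikov} and \cite{Levy}. Inequality \eqref{eq_ridge} is the classical ridge property of analytic characteristic functions, and the use of compactness of components is standard in the stability theory of decompositions (see \cite{LinOstr}). The case of Theorem \ref{th_Pos} in which $B$ consists of positive integers is due to L\'evy \cite{Levy}.

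\end{document}
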